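\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eb}{e^{\mathrm{bip}}}

\title{Edge density of outer $k$-planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is {\em outer $k$-planar} if it can be drawn with its vertices on a
circle and its edges as chords, so that no edge is crossed more than $k$ times.
We study the largest number $e_k(n)$ of edges in such a graph on $n$ vertices.
For large $k$ and much larger $n$, the quotient $e_k(n)/(\sqrt{k}\,n)$ was known
to lie asymptotically between $1$ and $\sqrt2$. We show that neither value is
the right one: the quotient lies between $2/\sqrt3\approx 1.155$ and
$(8/3)^{1/4}\approx 1.278$. For bipartite graphs we narrow the corresponding
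interval from $[1/\sqrt2,\sqrt2]$ to a subinterval of $[0.816,1.011]$. In
particular, the bipartite and the general problem have different asymptotic
answers.
\end{abstract}

{\bf Keywords:} outer $k$-planar graph, convex drawing, $1$-page drawing,
local crossing number, edge density

{\bf AMS Subject Classification:} 05C10, 05C35, 05C62, 52C10, 68R10

\section{Introduction}

In~\cite{pt}, Pach and T\'oth proved that a graph on $n$ vertices, drawn in the
plane with at most $k\ge1$ crossings on each edge, has $O(\sqrt{k}\,n)$ edges,
and that this order of magnitude is best possible. The optimal constant is
unknown, even if the vertices are required to be in convex position. This last
case is our subject.

All graphs in this paper are simple. In a {\em convex drawing} (equivalently, a
{\em $1$-page drawing}) the vertices are distinct points of a circle and the
edges are straight segments. Two edges {\em cross} if their four ends are
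distinct and alternate along the circle. The drawing is {\em outer $k$-planar}
if every edge crosses at most $k$ others, and a graph is {\em outer $k$-planar}
if it has such a drawing. We write $e_k(n)$ for the maximum number of edges of an
outer $k$-planar graph on $n$ vertices, and $\eb_k(n)$ for the same maximum taken
over bipartite graphs.

\subsection{Outer $k$-planar graphs for $k\le 5$}

For $k=0$ we have the outerplanar graphs, with at most $2n-3$ edges. Auer et
al.~\cite{auer} proved the bound $2.5n-4$ for $k=1$. For $k=2,3$, and $4$ the
bounds are $3n-5$, $3.25n-6$, and $3.5n-6$, respectively (see~\cite{abrego} and
the account in~\cite{pfister}). In all these cases the coefficient of $n$ is
optimal. For $k=5$, B\"ungener, Franz, Kaufmann, and Pfister~\cite{bfkp} showed
that the coefficient is between $3.7$ and $4$.

\subsection{Outer $k$-planar graphs for large $k$: lower bounds}

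A complete graph on about $2\sqrt{k}+2$ vertices is outer $k$-planar, and copies
of it can be glued along uncrossed edges. In this way \'Abrego, Dandurand,
Fern\'andez-Merchant, Lagoda, and Sapozhnikov~\cite{abrego} obtained graphs with
about $\sqrt{k}\,n$ edges. They did not expect this construction to be optimal
for large $k$, but we know of no larger leading constant in the literature.

\subsection{Outer $k$-planar graphs for large $k$: upper bounds}

Chaplick, Kryven, Liotta, L\"offler, and Wolff~\cite{chaplick} proved that outer
$k$-planar graphs are $\lfloor3.5\sqrt{k}\rfloor$-degenerate. Aichholzer et
al.~\cite{aich} used a crossing lemma for convex drawings to bring the leading
constant for $e_k(n)$ down to $\sqrt{243/40}\approx2.465$. The best previous
estimate is the following.

\begin{theorem}[Pfister~\cite{pfister}]\label{thm:pfister}
For every $\varepsilon>0$ and every sufficiently large $k$, we have
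$e_k(n)\le(\sqrt2+\varepsilon)\sqrt{k}\,n$.
\end{theorem}

The proof is by induction: it finds an edge such that the vertices on one side of
it meet few edges, and deletes these vertices. Closing the gap between $1$ and
$\sqrt2$ is the first open problem in~\cite{pfister}.

\subsection{Bipartite outer $k$-planar graphs}

Angelini, Da Lozzo, F\"orster, and Schneck~\cite{twolayer} constructed two-layer
drawings, which are particular convex drawings of bipartite graphs, with at most
$k$ crossings per edge and about $\sqrt{k/2}\,n$ edges. A second construction
with the same leading constant appears in~\cite{pfister}. That paper also gives
several upper bounds tailored to bipartite graphs. For large $k$ all of them are
weaker than Theorem~\ref{thm:pfister}, and finding a bound that profits from
bipartiteness is left open there.

\section{Main results}

We now state our results and outline how they are proved. We improve the leading
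constants of all four bounds for large $k$ described above. We do not determine
the optimal constants.

\subsection{General graphs: lower and upper bounds}

\begin{theorem}\label{thm:main1}
Let $k,n$ be positive integers. Then
\[
\Bigl(\frac{2}{\sqrt3}\sqrt{k}-1\Bigr)n-3k\;\le\; e_k(n)\;\le\;
\Bigl(\Bigl(\frac83\Bigr)^{1/4}\sqrt{k}+6\Bigr)n .
\]
\end{theorem}

The lower bound comes from a power of a path, with its vertices placed
alternately on two opposite arcs of the circle. These drawings are analyzed in
Section~\ref{sec:lower}.

The upper bound is proved in Section~\ref{sec:upper}, by double counting rather
than by induction. We select at most four {\em witness} edges at each vertex, and
look only at the crossings on these. The longest edges at the vertices are
crossed often if the left and right degrees are unbalanced, or if many pairs of
nearby vertices are nonadjacent and have edges passing each other. The longest
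edges below a fixed length are crossed often if many pairs of nearby vertices are
adjacent. We bound each of these effects by a sum over the vertices, and show
that no vertex can escape all of them.

\subsection{Bipartite graphs: lower and upper bounds}

\begin{theorem}\label{thm:main2}
Let $k,n$ be positive integers. Then
\[
\Bigl(\sqrt{\frac23}\,\sqrt{k}-1\Bigr)n-12k\;\le\; \eb_k(n)\;\le\;
\Bigl(\frac{7\sqrt3}{12}\sqrt{k}+4\Bigr)n .
\]
\end{theorem}

Note that $7\sqrt3/12\approx1.0104$ is exactly $7/8$ of the constant $2/\sqrt3$
in Theorem~\ref{thm:main1}. Thus, asymptotically, asking for a bipartite graph
costs at least one eighth of the edges.

The lower bound is attained by bipartite subgraphs of the drawings in
Section~\ref{sec:lower}. For the upper bound, in Section~\ref{sec:bip}, we follow
the deletion strategy of~\cite{pfister}, and locate the set to be deleted with a
triangulation lemma of Firman, Gutowski, Kryven, Okada, and Wolff~\cite{firman}.
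The pieces are put together in Section~\ref{sec:proofs}.

\section{Outer $k$-planar graphs: lower bounds}\label{sec:lower}

In this section we describe a family of drawings, bound the number of crossings
on their edges (Propositions~\ref{pro:strip} and~\ref{pro:bipstrip}), and then
choose the parameter (Lemma~\ref{lem:lower}).

Let $r$ be a positive integer. Place $u_1,\ldots,u_{\lceil n/2\rceil}$ from left
to right on the upper half of a circle, and $w_1,\ldots,w_{\lfloor n/2\rfloor}$
from left to right on the lower half. The drawing $D_{n,r}$ has two kinds of
edges:
\begin{itemize}
\item the {\em row edges} $u_iu_{i+\ell}$ and $w_iw_{i+\ell}$, whose
{\em span} $\ell$ satisfies $1\le\ell\le r$;
\item the {\em rungs} $u_iw_{i+z}$, whose {\em offset} $z$ satisfies
$-r\le z\le r-1$.
\end{itemize}
The rungs alone form a two-layer band of the kind used in~\cite{twolayer}. The
whole graph is the $2r$-th power of the path $u_1w_1u_2w_2\cdots$.

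\begin{proposition}\label{pro:strip}
The drawing $D_{n,r}$ has at least $2rn-r(2r+1)$ edges, and each of them is
crossed at most $3r(r-1)$ times.
\end{proposition}

\begin{proof}
The $i$-th vertex of the path is adjacent to $\min\{2r,i-1\}$ earlier vertices.
This gives the number of edges.

A row edge of span $\ell$ has $\ell-1$ vertices of its row between its ends. Each
of them has degree at most $4r$, and $\ell$ of its neighbors are ends of the edge
or lie between them. So the edge is crossed at most
$(\ell-1)(4r-\ell)\le 3r(r-1)$ times.

Now consider a rung $u_iw_j$. In each row it crosses at most $\ell-1$ edges of
span $\ell$, which makes at most $r(r-1)$ row edges in all. It crosses another
rung $u_{i'}w_{j'}$ if and only if $(i-i')(j-j')<0$. Hence it crosses no rung
with its own offset, and at most $g-1$ rungs with a given offset that differs
from its own by $g\ge1$. Since the offsets are $2r$ consecutive integers, it
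crosses at most $\sum_{g=1}^{2r-1}(g-1)=(2r-1)(r-1)$ rungs. The total is at most
$(3r-1)(r-1)$.
\end{proof}

For even $r$, let $B_{n,r}$ consist of the row edges of odd span and the rungs of
odd offset in $D_{n,r}$. Coloring each vertex by the parity of its index shows
that this graph is bipartite.

\begin{proposition}\label{pro:bipstrip}
Let $r\ge2$ be even. The drawing $B_{n,r}$ has at least $rn-r(4r+1)$ edges, and
each of them is crossed at most $\frac32(r-1)^2$ times.
\end{proposition}

\begin{proof}
There are $r/2$ odd spans and $r$ odd offsets. So all degrees are at most $2r$,
with equality if the index $i$ of the vertex satisfies
$r<i\le\lfloor n/2\rfloor-r$. At most $4r+1$ vertices fail this condition, and
the bound on the number of edges follows.

We count crossings as in the previous proof. A row edge of odd span
$\ell\le r-1$ is crossed at most
$(\ell-1)\bigl(2r-\frac{\ell+1}{2}\bigr)\le\frac32r(r-2)$ times. A rung crosses
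at most $2\bigl(0+2+\cdots+(r-2)\bigr)=\frac12r(r-2)$ row edges, and at most
$1+3+\cdots+(2r-3)=(r-1)^2$ rungs. As $r(r-2)<(r-1)^2$, the result follows.
\end{proof}

\begin{lemma}\label{lem:lower}
For all positive integers $k$ and $n$,
\[
e_k(n)\ge\bigl(\sqrt{4k/3}-1\bigr)n-3k
\qquad\text{and}\qquad
\eb_k(n)\ge\bigl(\sqrt{2k/3}-1\bigr)n-12k.
\]
\end{lemma}

\begin{proof}
Let $r$ be the largest integer with $3r(r-1)\le k$. Then
$(r+\frac12)^2>r(r+1)>k/3$, and so $2r>\sqrt{4k/3}-1$. Moreover
$r(2r+1)\le3k$: this is clear if $r=1$, and for $r\ge2$ we have
$r(2r+1)\le5r(r-1)$. The first inequality now follows from
Proposition~\ref{pro:strip}.

The second inequality is trivial for $k=1$. For $k\ge2$, let $r$ be the largest
even integer not exceeding $\sqrt{2k/3}+1$. Then $r\ge2$,
$\frac32(r-1)^2\le k$, and $\sqrt{2k/3}-1<r\le2\sqrt{2k/3}$. In particular
$r(4r+1)\le\frac92r^2\le12k$, and Proposition~\ref{pro:bipstrip} applies.
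\end{proof}

\section{Outer $k$-planar graphs: upper bounds}\label{sec:upper}

Here we prove the upper bound in Theorem~\ref{thm:main1}. We first count the
crossings on the two kinds of witnesses (Propositions~\ref{pro:long}
and~\ref{pro:short}). The first count contains a term that depends on pairs of
nonadjacent vertices, and in Proposition~\ref{pro:gaps} we bound this term by a
sum over single vertices. Proposition~\ref{pro:vertex} estimates the total
contribution of one vertex, and the bound itself is Lemma~\ref{lem:upper}.

\subsection{Counting crossings on the witnesses}

Fix an outer $k$-planar drawing of a graph $G$, and label the vertices
$1,\ldots,n$ in circular order. Fix also a positive integer $t$.

If $u<v$, then the {\em length} of the pair $(u,v)$ is $v-u$. An edge $uv$ with
$u<v$ is a {\em right edge} of $u$ and a {\em left edge} of $v$, and it is
{\em short} if its length is at most $t$. The {\em witnesses} of a vertex are its
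longest right edge, its longest left edge, its longest short right edge, and its
longest short left edge in $G$, whenever these exist. Let $H$ be obtained from
$G$ by deleting all witnesses at once. Then
\begin{equation}\label{eq:GH}
|E(G)|\le|E(H)|+4n.
\end{equation}

All the following quantities refer to $H$. We let $\rho_v$ and $\lambda_v$ be the
numbers of right and left edges of $v$, and $d_v:=\rho_v+\lambda_v$ its degree.
We let $a_v^+$ and $a_v^-$ be the numbers of short right and short left edges of
$v$. For $u<v$ we put
\[
R(u,v):=|\{w>v : uw\in E(H)\}|,\qquad
L(u,v):=|\{w<u : wv\in E(H)\}|.
\]
A {\em gap} is a pair $(u,v)$ with $1\le v-u\le t$ and $uv\notin E(H)$. A gap is
{\em covered} if both $R(u,v)$ and $L(u,v)$ are positive. Finally, we define
\[
\Gamma:=\sum_{(u,v)\text{ a covered gap}}\bigl(R(u,v)+L(u,v)\bigr).
\]

\begin{proposition}\label{pro:long}
We have
\[
\sum_v\Biggl(\binom{\rho_v}{2}+\binom{\lambda_v}{2}\Biggr)+\Gamma\le2kn.
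\]
\end{proposition}

\begin{proof}
For a vertex $u$, let $X_u$ be the set of all $v>u$ such that $uv\in E(H)$ or
$(u,v)$ is a covered gap. Suppose that $X_u$ is not empty. For each $v\in X_u$,
some right edge of $u$ in $H$ ends at $v$ or beyond. Therefore the longest right
edge $uz$ of $u$ in $G$ exists and, since it is not in $H$, it satisfies $z>v$.
It follows that every edge $wv$ with $w<u$ and $v\in X_u$ crosses $uz$. Thus,
for every $u$,
\[
\sum_{v\in X_u}L(u,v)\le k.
\]
We sum this over $u$. As $uv$ runs over the left edges of a fixed vertex $v$ in
$H$, the number $L(u,v)$ takes the values $0,1,\ldots,\lambda_v-1$. Hence
\[
\sum_v\binom{\lambda_v}{2}+\sum_{(u,v)\text{ a covered gap}}L(u,v)\le kn.
\]
Reversing the order of the vertices gives the same inequality with $\rho_v$ and
$R$ in place of $\lambda_v$ and $L$. We add the two.
\end{proof}

For the short witnesses we estimate, by means of the degrees, the number of edges
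leaving the set of vertices between the ends of an edge. An estimate of this kind
is applied to a single edge in~\cite{pfister}. Define
\[
\sigma(a,d):=a(d-a)+(t-a)\min\{0,\,d-2a\}.
\]

\begin{proposition}\label{pro:short}
We have
\[
\sum_v\bigl(\sigma(a_v^+,d_v)+\sigma(a_v^-,d_v)\bigr)\le2(k+2t)n.
\]
\end{proposition}

\begin{proof}
By symmetry it suffices to show that $\sum_v\sigma(a_v^-,d_v)\le(k+2t)n$.

If $u$ has a short right edge in $G$, let $uz$ be the longest one, and put
$W_u:=\{u+1,\ldots,z-1\}$. Otherwise put $W_u:=\emptyset$. For $v\in W_u$, let
$q(u,v)$ be the number of neighbors of $v$ in $H$ that lie strictly between $u$
and $v$. Then $\sum_{v\in W_u}q(u,v)$ is the number of edges of $H$ inside $W_u$,
and so $\sum_{v\in W_u}(d_v-2q(u,v))$ is the number of edges of $H$ with exactly
one end in $W_u$. At most $2|W_u|\le2t$ of these edges are incident with $u$ or
$z$, and all the others cross $uz$. Consequently
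\begin{equation}\label{eq:rows}
\sum_u\sum_{v\in W_u}\bigl(d_v-2q(u,v)\bigr)\le(k+2t)n.
\end{equation}

Now fix $v$, and write $a:=a_v^-$ and $d:=d_v$. At most $t$ vertices $u$ satisfy
$v\in W_u$. They include the $a$ vertices joined to $v$ by a short left edge of
$H$, because the witnesses are not in $H$. For these $a$ vertices $q(u,v)$ takes
the values $0,1,\ldots,a-1$, and so they contribute $ad-a(a-1)\ge a(d-a)$ to the
left hand side of~\eqref{eq:rows}. For each of the at most $t-a$ others we have
$q(u,v)\le a$, and the contribution is at least $\min\{0,d-2a\}$. Thus the terms
of~\eqref{eq:rows} that belong to $v$ add up to at least $\sigma(a,d)$.
\end{proof}

\subsection{Estimating the contribution of the gaps}

A vertex with few short edges is an end of many gaps. If such a gap is not
covered, then one of its two ends has run out of edges in the relevant direction.
We charge the loss to that end. Define
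\[
\psi(a,\lambda):=\tfrac12(t-a)^2-\bigl(\max\{0,\,t-\lambda\}\bigr)^2.
\]

\begin{proposition}\label{pro:gaps}
We have
\[
\Gamma\ge\sum_v\bigl(\psi(a_v^+,\rho_v)+\psi(a_v^-,\lambda_v)\bigr).
\]
\end{proposition}

\begin{proof}
For $\ell=1,\ldots,t$ let $c_\ell:=t-\ell+\frac12$, and define
\[
f_\ell(0):=-c_\ell,\qquad f_\ell(j):=\min\{j,c_\ell\}\quad(j\ge1).
\]
Let $(u,v)$ be a gap of length $\ell$. The sum $f_\ell(R(u,v))+f_\ell(L(u,v))$ is
at most $R(u,v)+L(u,v)$ if the gap is covered, and at most $-c_\ell+c_\ell=0$ if
it is not. Therefore
\[
\Gamma\ge\sum_{(u,v)\text{ a gap}}
\bigl(f_{v-u}(R(u,v))+f_{v-u}(L(u,v))\bigr).
\]
By symmetry, it remains to prove that for each vertex $v$,
\[
F_v:=\sum_{u\,:\,(u,v)\text{ a gap}}f_{v-u}(L(u,v))\;\ge\;\psi(a_v^-,\lambda_v).
\]
Put $b:=t-a_v^-$ and $y:=\max\{0,t-\lambda_v\}$. Then $0\le y\le b$ and
$\psi(a_v^-,\lambda_v)=b^2/2-y^2$.

Suppose first that $\lambda_v>a_v^-$. Then $v$ has a left edge of length greater
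than $t$. In particular $v>t$, and exactly $b$ gaps have $v$ as their right end.
For each of them $L(u,v)\ge\lambda_v-a_v^-\ge\max\{1,b-y\}$. The corresponding
numbers $c_{v-u}$ are distinct elements of $\{\frac12,\frac32,\ldots\}$, and so
\[
F_v\ge\sum_{j=1}^{b}\min\bigl\{b-y,\,j-\tfrac12\bigr\}
=\frac{b^2-y^2}{2}\ge\frac{b^2}{2}-y^2.
\]

Suppose now that $\lambda_v=a_v^-$, so that $b=y=t-\lambda_v$. A term of $F_v$ is
negative only if $L(u,v)=0$. In this case all $\lambda_v$ left neighbors of $v$
lie strictly between $u$ and $v$, and so $v-u>\lambda_v$. Hence
\[
F_v\ge-\sum_{\ell=\lambda_v+1}^{t}c_\ell=-\frac{y^2}{2}=\frac{b^2}{2}-y^2.
\qedhere
\]
\end{proof}

\subsection{The contribution of one vertex}

Let $\theta:=(\sqrt6-1)/5$, the positive root of $5\theta^2+2\theta=1$, and let
\[
\kappa:=1-\theta^2=2\theta+4\theta^2.
\]
Both expressions for $\kappa$ will be used.

\begin{proposition}\label{pro:vertex}
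Suppose that $0\le a^+\le\min\{\rho,t\}$ and $0\le a^-\le\min\{\lambda,t\}$, and
let $d:=\rho+\lambda$. Then
\[
\frac{\rho^2+\lambda^2}{2}
+\kappa\bigl(\psi(a^+,\rho)+\psi(a^-,\lambda)\bigr)
+\theta\bigl(\sigma(a^+,d)+\sigma(a^-,d)\bigr)
\ge(1+2\theta)\,t\,(d-t).
\]
\end{proposition}

\begin{proof}
Put $x_1:=\rho-t$, $x_2:=\lambda-t$, $b_1:=t-a^+$, and $b_2:=t-a^-$. Put also
$s:=x_1+x_2=d-2t$ and $y_i:=\max\{0,-x_i\}$. The hypotheses give $b_i\ge y_i$,
and by symmetry we may assume that $x_1\ge x_2$. Expanding, we find
\begin{align*}
\tfrac12(\rho^2+\lambda^2)&=t(d-t)+\tfrac12(x_1^2+x_2^2),\\
\sigma(t-b,d)&=t(d-t)+b\min\{-s-b,\,b\}.
\end{align*}
So we must show that $T_1+T_2\ge0$, where
$T_i:=\frac12x_i^2-\kappa y_i^2+h(b_i)$ and, for $b\ge0$,
\[
h(b):=\frac{\kappa}{2}b^2+\theta b\min\{-s-b,\,b\}
=\min\Bigl\{2\theta^2b^2-\theta sb,\ \Bigl(\frac\kappa2+\theta\Bigr)b^2\Bigr\}.
\]

\smallskip\noindent{\em Case $s\ge0$.} Since
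$2\theta^2b^2-\theta sb=2(\theta b-s/4)^2-s^2/8$, we have $h(b)\ge-s^2/8$ for all
$b\ge0$. Also $x_1\ge0$, and so $y_1=0$. If $x_2\ge0$, then
\[
T_1+T_2\ge\frac{x_1^2+x_2^2}{2}-\frac{s^2}{4}=\frac{(x_1-x_2)^2}{4}\ge0.
\]
If $x_2<0$, then $x_2=-y_2$ and $x_1=s+y_2$, and so
\[
T_1+T_2\ge\frac{(s+y_2)^2+y_2^2}{2}-\kappa y_2^2-\frac{s^2}{4}
=\frac{s^2}{4}+sy_2+\theta^2y_2^2\ge0.
\]

\smallskip\noindent{\em Case $s<0$.} Now $h$ is nondecreasing on $[0,\infty)$, so
that $h(b_i)\ge h(y_i)$. If $x_i\ge0$, this gives $T_i\ge x_i^2/2$. If $x_i<0$,
then $-s-y_i=-x_{3-i}$, and it gives
\[
T_i\ge\frac{\theta^2}{2}y_i^2+\theta y_i\min\{-x_{3-i},\,y_i\}.
\]
Note that $x_2<0$. If also $x_1<0$, then $T_1$ and $T_2$ are both nonnegative. If
$x_1\ge0$, then
\[
T_1+T_2\ge\frac{x_1^2}{2}+\frac{\theta^2y_2^2}{2}-\theta x_1y_2
=\frac{(x_1-\theta y_2)^2}{2}\ge0.\qedhere
\]
\end{proof}

\subsection{The upper bound}

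\begin{lemma}\label{lem:upper}
For all positive integers $k$ and $n$,
\[
e_k(n)\le\Bigl(\bigl\lceil(8/3)^{1/4}\sqrt{k}\,\bigr\rceil+5\Bigr)n.
\]
\end{lemma}

\begin{proof}
We apply the preceding propositions with
$t:=\lceil(8/3)^{1/4}\sqrt{k}\,\rceil$. Write $|E(H)|=\mu n$, so that
$\sum_vd_v=2\mu n$. Since $\Gamma\ge0$ and $0<\kappa<1$,
Propositions~\ref{pro:gaps} and~\ref{pro:long} give
\[
\sum_v\Bigl(\frac{\rho_v^2+\lambda_v^2}{2}
+\kappa\bigl(\psi(a_v^+,\rho_v)+\psi(a_v^-,\lambda_v)\bigr)\Bigr)
\le\sum_v\frac{\rho_v^2+\lambda_v^2}{2}+\Gamma\le2kn+\mu n.
\]
We add $\theta$ times the inequality in Proposition~\ref{pro:short}, apply
Proposition~\ref{pro:vertex} to each vertex, and divide by $n$. The result is
\[
(1+2\theta)\,t\,(2\mu-t)\le(2+2\theta)k+\mu+4\theta t.
\]
Now
\[
\frac{2+2\theta}{1+2\theta}=\frac{8+2\sqrt6}{3+2\sqrt6}=\sqrt{\frac83},
\]
and so $(2+2\theta)k\le(1+2\theta)t^2$ by the choice of $t$. Substituting and
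rearranging, we obtain
\[
\bigl((2+4\theta)t-1\bigr)(\mu-t)\le(1+4\theta)t.
\]
As $t\ge1$, the first factor on the left is at least $(1+4\theta)t$. Hence
$\mu\le t+1$, and~\eqref{eq:GH} yields $|E(G)|\le(t+5)n$.
\end{proof}

\section{Bipartite outer $k$-planar graphs: upper bounds}\label{sec:bip}

A set of $s$ vertices in a bipartite graph spans at most $s^2/4$ edges. So a set
of about $2\sqrt{k}$ vertices that is cut off by a chord with at most $k$
crossings meets only about $2k$ edges, and is cheap to delete. A chord that cuts
off a set of just this size need not exist, but we can come close with the
following result.

\begin{lemma}[Firman, Gutowski, Kryven, Okada, and Wolff~\cite{firman}]
\label{lem:firman}
Let $k\ge1$, and consider an outer $k$-planar drawing with at least three
vertices. The convex polygon spanned by the vertices has a triangulation in which
every diagonal crosses at most $k$ edges of the drawing.
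\end{lemma}

The diagonals in this statement need not be edges of the graph.

\begin{lemma}\label{lem:bip}
For all positive integers $k$ and $n$,
\[
\eb_k(n)\le\Bigl(\frac{7}{12}\sqrt{3k}+4\Bigr)n.
\]
\end{lemma}

\begin{proof}
Let $A:=\sqrt{3k}$, and let $G$ be a bipartite graph with an outer $k$-planar
drawing whose vertices are $1,\ldots,n$ in circular order. We use induction on
$n$. If $n\le A+3$, then $|E(G)|\le n^2/4\le(A+3)n/4$, and we are done. Otherwise
it suffices to find a nonempty set $S$ of vertices that meets at most
$(7A/12+4)|S|$ edges.

Take a triangulation as in Lemma~\ref{lem:firman}. Among its sides and diagonals
$uw$ with $w-u-1>A+1$, choose one with $w-u$ as small as possible; the side
joining $1$ and $n$ shows that there is one. Let $uvw$ be the triangle of the
triangulation with $u<v<w$. Put
\[
S_1:=\{u+1,\ldots,v-1\},\qquad S_2:=\{v+1,\ldots,w-1\},\qquad S:=S_1\cup S_2,
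\]
and let $s_1,s_2,s$ be the sizes of these sets. By the choice of $uw$ we have
$s_1,s_2\le A+1$ and $s>A$.

At most $3s$ edges join $S$ to $\{u,v,w\}$. Let $M$ be the number of the other
edges that meet $S$. We show that $M\le(7A/12+1)s$.

Suppose first that $s\le4A/3$. Each of the $M$ edges lies inside $S$ or crosses
$uw$. Hence
\[
M\le\frac{s^2}{4}+k
=\frac{7A}{12}s+\frac14(s-A)\Bigl(s-\frac{4A}{3}\Bigr)\le\frac{7A}{12}s.
\]

Suppose now that $s>4A/3$. Each of the $M$ edges lies inside $S_1$, lies inside
$S_2$, or crosses two sides of the triangle $uvw$. Hence
$M\le(s_1^2+s_2^2)/4+3k/2$. Moreover $A/3-1<s_i\le A+1$ for $i=1,2$, and
therefore $s_i^2\le\frac43As_i-(A+1)(A/3-1)$. Using $3k=A^2$, $A<3s/4$, and
$s\ge1$, we conclude that
\[
M\le\frac{As}{3}+\frac{A^2}{3}+\frac A3+\frac12
\le\frac{As}{3}+\frac{As}{4}+s=\Bigl(\frac{7A}{12}+1\Bigr)s.\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{thm:main1} and~\ref{thm:main2}}
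\label{sec:proofs}

The two lower bounds are the two inequalities in Lemma~\ref{lem:lower}. The upper
bound in Theorem~\ref{thm:main1} follows from Lemma~\ref{lem:upper}, since
rounding up adds less than $1$. The upper bound in Theorem~\ref{thm:main2} is
Lemma~\ref{lem:bip}. \qed

\section{Concluding remarks}

Disjoint unions of outer $k$-planar graphs are outer $k$-planar. So $e_k(n)$ and
$\eb_k(n)$ are superadditive in $n$, and the limits
\[
\gamma(k):=\lim_{n\to\infty}\frac{e_k(n)}{\sqrt{k}\,n},\qquad
\gamma^{\mathrm{bip}}(k):=\lim_{n\to\infty}\frac{\eb_k(n)}{\sqrt{k}\,n}
\]
exist. In these terms, our results say that for all sufficiently large $k$,
\[
0.816<\gamma^{\mathrm{bip}}(k)<1.011
\qquad\text{and}\qquad
1.154<\gamma(k)<1.278.
\]
The asymptotic values of both quantities remain unknown.

We see two places where the argument in Section~\ref{sec:upper} gives something
away. The first is the price of allowing arbitrary degrees. If $d=2t$, then the
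inequality in Proposition~\ref{pro:vertex} also holds with $\theta=1/2$ and
$\kappa=1$, and these weights would correspond to the constant
$\sqrt{3/2}\approx1.225$. For other values of $d$ it can fail with these weights.
The second is that Proposition~\ref{pro:long} counts, on the longest right edge
$uz$ of $u$, only the edges that pass over $u$, and ignores those that pass over
$z$. Recovering the latter seems to require control of the number of witnesses
that share the same far end. We do not know whether $\gamma(k)$ tends to
$2/\sqrt3$, that is, whether the drawings $D_{n,r}$ are asymptotically optimal.

\end{document}
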